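\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\bp}{{\mathbf p}}
\newcommand{\bq}{{\mathbf q}}
\newcommand{\br}{{\mathbf r}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\R}{\mathbb{R}}

\title{A Short Proof of the Rigidity Theorem\\ for Convex Braced Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A convex polygon with bars along its boundary and along some diagonals can be rigid in several senses. Connelly, Jackson, Tanigawa and Zhang proved that, for a minimally $3$-connected braced $n$-gon, each of these holds in all strictly convex realisations exactly when there are $n-2$ braces. We give a short, self-contained proof. One extremal polygon replaces their inductive construction and energy perturbations. One piecewise linear function, from which the signs of a stress can be read off, replaces their deformation argument. Connelly's super stability theorem for polygons, which they quote, is proved along the way.
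\end{abstract}

\section{Introduction}

\subsection{History}

Cauchy's theorem on convex polyhedra, and Dehn's infinitesimal version of it, show that convexity can force rigidity without any assumption of genericity. In the plane, the corresponding objects are convex polygons braced by some of their diagonals. Connelly~\cite{Connelly} proved that a strictly convex braced polygon is super stable, and so globally rigid, whenever it has a \emph{proper} stress, that is, an equilibrium stress that is positive on the boundary and negative on the braces. Answering a question of Roth and Whiteley~\cite{RW}, Geleji and Jord\'an~\cite{GJ} determined which $n$-gons with $n-2$ braces have a proper stress in every strictly convex realisation. Their criterion is called the unique interval property.

Connelly, Jackson, Tanigawa and Zhang~\cite{CJTZ} recast this criterion as minimal $3$-connectivity. Their main result \cite[Theorem 3.6]{CJTZ} is the equivalence of seven properties of a minimally $3$-connected braced polygon graph. Its proof has two substantial steps. The first finds one properly stressed realisation. It builds the graph from $K_4$ by three kinds of operation, and after each operation it perturbs the polygon, using specially designed energy functions and super stability. The second carries this stress along a path to any other strictly convex realisation, with a limiting argument to exclude a drop in rank.

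\subsection{Our results}

We reprove that result in full (Theorem~\ref{main}), together with its two companions, \cite[Theorems 2.1 and 3.7]{CJTZ} (Theorems~\ref{convex} and~\ref{m3p}). From rigidity theory we assume only the elementary linear algebra recalled in Section~\ref{sec:convex}. The two steps above are replaced by the following arguments, which are independent of each other.

\begin{itemize}
\item \emph{Existence of a stress} (Theorem~\ref{exist}). Fix the boundary lengths so that the polygon cannot lie on a line, and maximise the sum of the squared brace lengths. The Lagrange multipliers form a stress, and $3$-connectivity makes a suitable maximiser strictly convex. This even lets us prescribe the stresses on the braces.

\item \emph{Signs of a stress} (Theorem~\ref{signs}). By minimality, each brace $e$ has a \emph{dual} diagonal, crossed by $e$ and by no other brace. Along that diagonal, the Maxwell lift of any stress has the sign opposite to the stress on $e$. So braces with crossing duals have stresses of the same sign, and a count shows that crossings link all the duals. The polygon is never moved.
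\end{itemize}

Several ingredients are borrowed. The averaging in Section~\ref{sec:convex} is that of \cite{CJTZ}; we only replace their lemma on step functions by a direct estimate. Dual braces, and the first two steps of Lemma~\ref{linked}, come from the appendix of \cite{CJTZ}, where they serve the combinatorial purpose of comparison with the unique interval property. The lift goes back to Maxwell~\cite{Maxwell}. Stretching a polygon by reflections is the idea behind the Erd\H{o}s--Nagy theorem~\cite{Nagy}. Sallee's related stretching theorem~\cite{Sallee} was used in~\cite{ACFGH} to show that curves maximising a mean chord length are convex. Our proof of Connelly's theorem combines his superposition of stresses~\cite{Connelly} with the vertex-by-vertex decomposition of de Guzm\'an and Orden~\cite{GO}. What we believe to be new is the use of these tools in the two arguments above.

Section~\ref{sec:convex} compares infinitesimal and convex rigidity, Section~\ref{sec:stress} proves the main theorem, and Section~\ref{sec:examples} gives two examples.

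\section{Convex Braced Polygons}\label{sec:convex}

A \emph{braced polygon graph} is a simple graph $G$ on the vertices $1,\dots,n$ that contains the \emph{boundary cycle} $1,2,\dots,n,1$. Its other edges are \emph{braces}, and $m$ always denotes their number. Indices are read modulo $n$. A \emph{realisation} $(G,\bp)$ places each vertex $i$ at a point $p_i\in\R^2$. It is \emph{strictly convex} if $p_1,\dots,p_n$ are the corners of a convex $n$-gon, in this order.

\begin{defn}
Realisations $(G,\bp)$ and $(G,\bq)$ are \emph{equivalent} if $\|p_i-p_j\|=\|q_i-q_j\|$ for all edges $ij$, and \emph{congruent} if this holds for all pairs $i,j$. We call $(G,\bp)$ \emph{globally rigid} if all equivalent realisations are congruent to it. A strictly convex $(G,\bp)$ is \emph{convexly rigid} if all equivalent strictly convex realisations are congruent to it.
\end{defn}

\begin{defn}
An \emph{infinitesimal flex} of $(G,\bp)$ is a vector $\bv\in(\R^2)^n$ with $(p_i-p_j)\cdot(v_i-v_j)=0$ for all edges $ij$. It is \emph{trivial} if it is the velocity of a rigid motion. If all infinitesimal flexes are trivial, $(G,\bp)$ is \emph{infinitesimally rigid}.
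\end{defn}

The coefficient matrix of these equations is the \emph{rigidity matrix}. For a graph on $k\ge2$ distinct points it has rank at most $2k-3$, with equality exactly in the infinitesimally rigid case. When the points are not collinear, $\bv$ is trivial if and only if the equations hold for all pairs $i,j$.

\begin{thm}[\cite{CJTZ}]\label{convex}
Let $G$ be any braced polygon graph. Every strictly convex realisation of $G$ is infinitesimally rigid if and only if every one is convexly rigid.
\end{thm}

The two notions are linked by the standard averaging principle.

\begin{proposition}\label{average}
Suppose that $\br$ is not collinear. Then $(G,\br+\bv)$ and $(G,\br-\bv)$ are equivalent but not congruent if and only if $\bv$ is a non-trivial infinitesimal flex of $(G,\br)$.
\end{proposition}

\begin{proof}
For every pair $i,j$, the squared distances in the two realisations differ by $4(r_i-r_j)\cdot(v_i-v_j)$.
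\end{proof}

\begin{proof}[Proof of Theorem~\ref{convex}]
Suppose that a strictly convex $(G,\br)$ has a non-trivial flex $\bv$. For small $\varepsilon>0$ the realisations $\br\pm\varepsilon\bv$ are strictly convex, and Proposition~\ref{average} shows that they are not convexly rigid.

Conversely, let $\bp$ and $\bq$ be strictly convex, equivalent and not congruent. After reflections, both run counterclockwise. In complex notation, write
\[
p_{k+1}-p_k=l_ke^{\mathrm{i}\theta_k},\qquad q_{k+1}-q_k=l_ke^{\mathrm{i}\phi_k},\qquad l_k>0.
\]
Strict convexity means that we can take $\theta_1<\dots<\theta_{n+1}=\theta_1+2\pi$ with all steps less than $\pi$, and likewise for $\phi$. For $1\le j<k\le n$, both $\theta_k-\theta_j$ and $\phi_k-\phi_j$ lie in $(0,2\pi)$. Hence any two of the numbers $\theta_k-\phi_k$ differ by less than $2\pi$, and by rotating $\bq$ we can make $|\theta_k-\phi_k|<\pi$ for all $k$. The average $\br=(\bp+\bq)/2$ then has edges
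\[
r_{k+1}-r_k=l_k\cos\Big(\frac{\theta_k-\phi_k}{2}\Big)\,e^{\mathrm{i}(\theta_k+\phi_k)/2},
\]
where the cosine is positive. Their directions increase in steps less than $\pi$, with total $2\pi$, so $\br$ is strictly convex. By Proposition~\ref{average}, $(\bp-\bq)/2$ is a non-trivial flex of $(G,\br)$.
\end{proof}

\section{Braced Polygons with Proper Stresses}\label{sec:stress}

An \emph{arc} is a path in the boundary cycle, and its \emph{length} is its number of edges. A \emph{diagonal} is a pair of non-consecutive vertices, whether or not it is a brace. The \emph{two arcs of a diagonal} are those joining its ends. An arc \emph{contains} a diagonal if it contains both ends. Two diagonals \emph{cross} if neither arc of the first contains the second. In a strictly convex realisation, this says that the two segments meet at a single point interior to both.

\subsection{Proper Stresses and Super Stability}

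\begin{defn}
A \emph{stress} of $(G,\bp)$ will always mean an equilibrium stress: a family of reals $\omega_{ij}=\omega_{ji}$, zero unless $ij$ is an edge, such that
\[
\sum_j\omega_{ij}(p_j-p_i)=0\qquad\text{for every vertex }i.
\]
It is \emph{proper} if it is positive on all boundary edges and negative on all braces. Its \emph{stress matrix} is the symmetric matrix $\Omega$ of the quadratic form $Q_\omega(f)=\sum_{i<j}\omega_{ij}(f_i-f_j)^2$ on $\R^n$.
\end{defn}

Stresses are the row dependencies of the rigidity matrix, which has $n+m$ rows. So for a strictly convex realisation, the dimension $s(G,\bp)$ of the space of stresses satisfies
\begin{equation}\label{count}
s(G,\bp)\ \ge\ m-n+3,\quad\text{with equality if and only if $(G,\bp)$ is infinitesimally rigid.}
\end{equation}
Call $f\in\R^n$ \emph{affine} if $f_i=A(p_i)$ for some affine function $A:\R^2\to\R$. The affine vectors form a $3$-dimensional space, and equilibrium says that they lie in $\ker\Omega$.

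\begin{defn}
A strictly convex $(G,\bp)$ is \emph{super stable} if it has a positive semidefinite stress matrix of rank $n-3$, and every affine map that preserves its edge lengths is an isometry.
\end{defn}

\begin{proposition}\label{boundary}
Let $\omega$ be a stress of a strictly convex realisation that is non-positive on the braces. Then either $\omega=0$, or $\omega$ is positive on all boundary edges and every vertex lies on a brace with negative stress.
\end{proposition}

\begin{proof}
Equilibrium at $k$ reads
\[
\omega_{k,k-1}(p_{k-1}-p_k)+\omega_{k,k+1}(p_{k+1}-p_k)=\sum_{\text{braces }kj}|\omega_{kj}|\,(p_j-p_k).
\]
Each $p_j-p_k$ on the right is a strictly positive combination of the independent vectors $p_{k\pm1}-p_k$. So the two boundary stresses at $k$ are both positive if some brace at $k$ has negative stress, and both zero otherwise. Consecutive vertices share a boundary edge, so the same alternative holds at every vertex.
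\end{proof}

\begin{thm}[Connelly~\cite{Connelly}]\label{connelly}
A strictly convex realisation with a proper stress is super stable.
\end{thm}

\begin{proof}
We prove the following by induction on $n\ge3$. \emph{Let $\omega$ be a stress of the complete graph on a strictly convex $n$-gon, non-positive on all diagonals, and non-zero if $n\ge4$. Then $Q_\omega\ge0$, and $Q_\omega$ vanishes only on affine vectors.} For $n=3$ every vector is affine, so $Q_\omega=0$ and the claim holds.

Let $n\ge4$. For $2\le j\le n-2$, the diagonals $\{j,n\}$ and $\{1,n-1\}$ cross. This gives $\lambda^j\in\R^n$, positive at $j$ and $n$, negative at $1$ and $n-1$, and zero elsewhere, with $\sum_u\lambda^j_u=0$ and $\sum_u\lambda^j_up_u=0$. By these two relations, $\sigma^j_{uv}=-\lambda^j_u\lambda^j_v$ (for $u\ne v$) is a stress and $Q_{\sigma^j}(f)=(\lambda^j\cdot f)^2$. Put
\[
t_j=\omega_{jn}/\sigma^j_{jn}\ge0,\qquad \omega'=\omega-\sum_jt_j\sigma^j .
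\]
Then $\omega'$ vanishes on all diagonals at $n$, and so, by equilibrium, on both boundary edges at $n$. Thus $\omega'$ is a stress on the polygon $p_1,\dots,p_{n-1}$. Since $\sigma^j$ is negative only on $\{j,n\}$ and $\{1,n-1\}$, we have $\omega'\le\omega\le0$ on the diagonals of this smaller polygon.

By Proposition~\ref{boundary}, some $t_j$ is positive. If $n\ge5$, one of $\{1,j\}$ and $\{j,n-1\}$ is a diagonal of the smaller polygon, and $\omega'$ is negative there. So the induction hypothesis applies to $\omega'$, and
\[
Q_\omega(f)=Q_{\omega'}(f_1,\dots,f_{n-1})+\sum_jt_j(\lambda^j\cdot f)^2\ge0 .
\]
If equality holds, then after subtracting an affine vector we have $f_1=\dots=f_{n-1}=0$, and the term with $t_j>0$ gives $f_n=0$. This completes the induction.

A proper stress therefore has a positive semidefinite matrix of rank $n-3$. Finally, let $x\mapsto Mx+b$ preserve the edge lengths. The quadratic form $\|Mx\|^2-\|x\|^2$ vanishes on the three distinct directions of a brace and the two boundary edges at one of its ends. Hence it is zero, and the map is an isometry.
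\end{proof}

\begin{corollary}\label{global}
A super stable realisation, and in particular a strictly convex one with a proper stress, is globally rigid.
\end{corollary}

\begin{proof}
If $\bq$ is equivalent to $\bp$, then $\sum\omega_{ij}\|q_i-q_j\|^2=\sum\omega_{ij}\|p_i-p_j\|^2=0$. As $\Omega$ is positive semidefinite, both coordinate vectors of $\bq$ lie in $\ker\Omega$, which by its dimension consists of the affine vectors. So $\bq$ is the image of $\bp$ under an affine map that preserves edge lengths, and this map is an isometry.
\end{proof}

\subsection{3-connected Braced Polygons with Proper Stresses}

From now on $n\ge4$. Deleting at most two vertices disconnects the boundary cycle only when they form a diagonal. Therefore \emph{$G$ is $3$-connected if and only if every diagonal is crossed by a brace.}

\begin{thm}\label{exist}
Let $G$ be $3$-connected, and choose a number $c_{ij}>0$ for each brace $ij$. Then $G$ has a strictly convex realisation with a proper stress that equals $-c_{ij}$ on each brace $ij$.
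\end{thm}

\begin{proof}
Let $X$ be the set of all plane realisations, convex or not, in which one specified boundary edge has length $1/2$ and the others have length $1$. It is non-empty, and compact up to translation. No signed sum of these lengths is zero, so no member of $X$ is collinear. Choose $\bp\in X$ to maximise
\[
F(\bp)=\sum_{\text{braces }ij}c_{ij}\|p_i-p_j\|^2
\]
and, subject to this, to maximise $\sum_{i<j}\|p_i-p_j\|^2$.

The gradients of the $n$ constraint functions $\|p_{i+1}-p_i\|^2$ are independent at $\bp$. Indeed, a dependency with coefficients $\mu_i$ says that the vector $\mu_i(p_{i+1}-p_i)$ is the same for all $i$, and this vector must be zero because $\bp$ is not collinear. So there are Lagrange multipliers $\omega_{i,i+1}$ with $\nabla F=\sum_i\omega_{i,i+1}\nabla\|p_{i+1}-p_i\|^2$. Together with the values $\omega_{ij}=-c_{ij}$ on the braces, they form a stress.

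It remains to show that $\bp$ is strictly convex, since $\omega$ is then proper by Proposition~\ref{boundary}. Let $L$ be the line through a side of the convex hull of $\bp$. Let $y_i\ge0$ be the distance from $p_i$ to $L$, and let $S=\{i:y_i=0\}$. Then $2\le|S|<n$.

\emph{The set $S$ is the vertex set of an arc.} Otherwise there is a diagonal with both ends in $S$, each of whose two arcs has a vertex outside $S$. Reflect one of these arcs in $L$. Distances within each arc are unchanged, so we stay in $X$. For $i$ and $j$ in different arcs, $\|p_i-p_j\|^2$ increases by $4y_iy_j$. Thus no distance decreases and some distance increases, contrary to the choice of $\bp$.

\emph{This arc is a single edge.} Otherwise its ends form a diagonal. Some brace crosses this diagonal, and so joins an inner vertex $k$ of the arc to a vertex outside $S$. Since $y_{k-1}=y_k=y_{k+1}=0$, the component of the equilibrium equation at $k$ normal to $L$ gives
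\[
0=\sum_j\omega_{kj}(y_j-y_k)=-\sum_{\text{braces }kj}c_{kj}\,y_j<0,
\]
a contradiction.

So each side of the convex hull carries exactly two vertices of $G$, one at each end, and these are joined by a boundary edge. The sides of the hull therefore form a cycle inside the boundary cycle, which must be the whole boundary cycle. Hence $\bp$ is strictly convex.
\end{proof}

\subsection{Minimal 3-connectivity and the signs of a stress}

\begin{defn}
A braced polygon graph $G$ is \emph{minimally $3$-connected} if it is $3$-connected and $G-e$ is not, for every brace $e$. In that case, for each brace $e$ we fix a diagonal $e^*$ that is crossed by no brace of $G-e$, and call it the \emph{dual} of $e$.
\end{defn}

Some brace of $G$ must cross $e^*$. So for braces $e$ and $f$,
\begin{equation}\label{dual}
f\text{ crosses }e^*\quad\Longleftrightarrow\quad f=e .
\end{equation}
In particular, the $m$ duals are distinct. In the next two lemmas, $G$ is minimally $3$-connected.

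\begin{lem}\label{lift}
Let $\omega$ be a stress of a strictly convex realisation of $G$. If $e^*$ crosses $f^*$, then $\omega_e$ and $\omega_f$ are both positive, both negative or both zero.
\end{lem}

\begin{proof}
We may assume that $\bp$ runs counterclockwise. The function $\ell_{ij}(x)=\det(p_j-x,\,p_i-x)$ is affine in $x$, and $\ell_{ji}=-\ell_{ij}$. For $1\le i<j\le n$, the value $\ell_{ij}(p_k)$ is positive if $i<k<j$, zero if $k\in\{i,j\}$, and negative otherwise. Define the lift
\[
h(x)=\sum_{i<j}\omega_{ij}\max\{\ell_{ij}(x),0\}.
\]
Equilibrium at $i$ gives $\sum_j\omega_{ij}\ell_{ij}(x)=\det\big(\sum_j\omega_{ij}(p_j-p_i),\,p_i-x\big)=0$. Put $x=p_k$ and sum over $i<k$. The terms with $j<k$ cancel in pairs and those with $j=k$ vanish, leaving
\[
h(p_k)=\sum_{i<k<j}\omega_{ij}\ell_{ij}(p_k)=0\qquad\text{for every }k .
\]

Now restrict $h$ to the segment $e^*$. By~\eqref{dual}, $e$ is the only edge of $G$ whose function $\ell_{ij}$ takes both signs on this segment. So there $h$ is an affine function plus $\omega_e$ times a convex function that is not affine. Since $h$ vanishes at both ends, it has the sign of $-\omega_e$ at every interior point. The same holds for $f^*$ and $-\omega_f$. Evaluating $h$ at the crossing point proves the lemma.
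\end{proof}

\begin{lem}\label{linked}
If $m\ge n-2$, then any two duals are linked by a sequence of duals, each crossing the next.
\end{lem}

\begin{proof}
\emph{Step 1: an arc of length $t$, where $1\le t\le n-2$, contains at most $t-1$ duals.} This is clear for $t=1$. For $t\ge2$, the ends of the arc form a diagonal, which some brace $e$ crosses. One end of $e$ splits the arc into shorter arcs, of lengths $t_1$ and $t_2$. A dual contained in the arc but in neither part crosses $e$, so it is $e^*$. By induction there are at most $(t_1-1)+(t_2-1)+1=t-1$ duals in the arc.

\emph{Step 2: every diagonal $d$ is crossed by a dual.} Suppose not, and take a brace $e$ crossing $d$. The ends of $d$ and $e$ cut the boundary into four arcs, of total length $n$. A dual other than $e^*$ crosses neither $d$ nor $e$, so one of the four arcs contains it. Step 1 gives $m-1\le n-4$, a contradiction.

\emph{Step 3.} Let $K$ be a class of duals under linking. If $g$ is a dual outside $K$, then one arc of $g$ contains all of $K$. This is because no member of $K$ crosses $g$, and diagonals in different arcs of $g$ do not cross each other.

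Suppose that such a $g$ exists, and shrink that arc of $g$ to a minimal arc containing $K$. Its ends $a,b$ form a diagonal, and each of them is an end of a member of $K$. By Step 2, some dual $g'$ crosses $ab$. It has an end outside the minimal arc, so $g'\notin K$. But no arc of $g'$ contains both $a$ and $b$, so no arc of $g'$ contains $K$. This contradicts the previous paragraph.
\end{proof}

\begin{thm}\label{signs}
Let $G$ be minimally $3$-connected with $m\ge n-2$, and let $(G,\bp)$ be strictly convex. Then $m=n-2$, and the stresses of $(G,\bp)$ are exactly the multiples of one proper stress.
\end{thm}

\begin{proof}
By Lemmas~\ref{lift} and~\ref{linked}, a stress $\omega$ is positive on all braces, negative on all braces, or zero on all braces. By Proposition~\ref{boundary}, either $\omega=0$ or one of $\pm\omega$ is proper. Two independent stresses would have a non-zero combination that vanishes on a chosen edge, so $s(G,\bp)\le1$. Now~\eqref{count} gives $1\ge s(G,\bp)\ge m-n+3\ge1$, and equality holds throughout.
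\end{proof}

\subsection{Main theorems}

A graph on $n$ vertices is a \emph{generic rigidity circuit} if it has $2n-2$ edges, and each subgraph on $k$ vertices with $2\le k<n$ has at most $2k-3$ edges. We keep the lettering of \cite[Theorem 3.6]{CJTZ}, which has no item (f).

\begin{thm}\label{main}
For a minimally $3$-connected braced polygon graph $G$ on $n\ge4$ vertices, these conditions are equivalent.
\begin{itemize}
\item[(a)] Every strictly convex realisation of $G$ is infinitesimally rigid.
\item[(b)] Every strictly convex realisation of $G$ is convexly rigid.
\item[(c)] Every strictly convex realisation of $G$ is globally rigid.
\item[(d)] Every strictly convex realisation of $G$ is super stable.
\item[(e)] Every strictly convex realisation of $G$ has a proper stress.
\item[(g)] $G$ is a generic rigidity circuit.
\item[(h)] The number of braces of $G$ is $n-2$.
\end{itemize}
\end{thm}

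\begin{proof}
Theorem~\ref{signs} gives (h)$\Rightarrow$(e), Theorem~\ref{connelly} gives (e)$\Rightarrow$(d), and Corollary~\ref{global} gives (d)$\Rightarrow$(c). The implication (c)$\Rightarrow$(b) is immediate, and (b)$\Rightarrow$(a) is the easy half of Theorem~\ref{convex}.

Assume (a). Theorem~\ref{exist} provides a strictly convex realisation with a non-zero stress. It is infinitesimally rigid, so~\eqref{count} gives $m-n+3\ge1$. Theorem~\ref{signs} then yields (h).

Counting edges gives (g)$\Rightarrow$(h). Finally, assume (h) and fix a strictly convex realisation. A subgraph on $k$ vertices, $2\le k<n$, with more than $2k-3$ edges would carry a non-zero stress. This would be a stress of $G$ that vanishes on the edges at an omitted vertex, which Theorem~\ref{signs} forbids. So (g) holds.
\end{proof}

The second main theorem of \cite{CJTZ} follows just as quickly.

\begin{thm}\label{m3p}
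A braced polygon graph $G$ with $n$ vertices and $2n-2$ edges has a proper stress in every strictly convex realisation if and only if it is minimally $3$-connected.
\end{thm}

\begin{proof}
Sufficiency is Theorem~\ref{signs}. For necessity, Corollary~\ref{global} shows that all strictly convex realisations are globally rigid. So $G$ is $3$-connected, since otherwise we could reflect one arc of an uncrossed diagonal in the line of that diagonal. By Theorem~\ref{convex} and~\eqref{count}, each strictly convex realisation has a one-dimensional space of stresses, which is spanned by its proper stress. If $G-e$ were $3$-connected for some brace $e$, Theorem~\ref{exist} would give a strictly convex realisation with a non-zero stress vanishing on $e$, a contradiction.
\end{proof}

\section{Examples}\label{sec:examples}

Take the $n-2$ braces $\{2,n\}$ and $\{1,j\}$ for $3\le j\le n-1$, so that $G$ is a wheel with hub $1$. We may choose $\{2,n\}^*=\{1,3\}$ and $\{1,j\}^*=\{j-1,j+1\}$. The duals form the chain $\{1,3\},\{2,4\},\dots,\{n-2,n\}$, in which each crosses the next. Lemma~\ref{lift} passes the sign of a stress along this chain, in any strictly convex realisation.

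The hexagon with braces $\{1,4\},\{2,5\},\{3,6\}$ is also minimally $3$-connected, but has only $n-3$ braces. Theorem~\ref{exist} gives it a properly stressed realisation. The regular hexagon is one such realisation, with stress $2$ on the boundary and $-1$ on the braces. It is super stable by Theorem~\ref{connelly}, yet not infinitesimally rigid by~\eqref{count}. By Proposition~\ref{average}, there are strictly convex realisations arbitrarily close to it that are not even convexly rigid. So the conditions of Theorem~\ref{main} are equivalent only when they are required of all strictly convex realisations.

\end{document}
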